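\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent {\LARGE \textbf{Pseudopotentials with movable singularities: \\[3mm]
a short proof of the classification}}
\vskip1cm \hfill
\begin{minipage}{13.5cm}
\baselineskip=15pt
{\bf Abstract}

Odesskii and Sokolov reduced the description of (2+1)-dimensional
hydrodynamic type systems having a pseudopotential with movable
singularities to a functional equation, and listed its solutions. We
give a short self-contained proof of this classification. The Taylor
coefficients of a solution span a space $V$ of Laurent series such
that $V'V\subset V$. The solutions are then read off from the ring of
multipliers of $V$, and no overdetermined system of differential
equations has to be solved.
\end{minipage}

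\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

The paper \cite{odsok} deals with systems
\begin{equation}\label{gener}
u_{it}=\lambda_i\,u_{ix}+\sum_{j=1}^N b_{ij}({\bf u})\,u_{jy},
\qquad i=1,\dots,N,
\end{equation}
where $N\ge2$ and the constants $\lambda_i$ are pairwise distinct.
Such a system is regarded as integrable if it has a pseudopotential,
that is, if it is equivalent to the compatibility condition of a pair
\begin{equation}\label{pseudo}
\Psi_t=f(\xi,{\bf u}),\qquad \Psi_x=g(\xi,{\bf u}),\qquad \xi=\Psi_y .
\end{equation}
For two-component systems this criterion agrees with the one based on
hydrodynamic reductions \cite{ferhus}. Throughout, functions are
complex analytic.

{\bf Example 1} \cite{odsok}. For nonzero constants $c_i$, the functions
$$
g=\sum_i c_i\log(\xi-u_i),\qquad f=\sum_i \lambda_i c_i\log(\xi-u_i)
$$
give a pseudopotential for the system
\begin{equation}\label{diverg}
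u_{it}=\lambda_i u_{ix}+\Big(\sum_{j\ne i}(\lambda_j-\lambda_i)\,c_j\,h(u_i,u_j)\Big)_y
\end{equation}
with $h(\xi,v)=\log(\xi-v)$. Their singularities in $\xi$ are movable:
they sit at points that depend on ${\bf u}$.

The main result of \cite{odsok} describes all pseudopotentials with
movable singularities. Each of them is built from one function
\begin{equation}\label{asym}
h(\xi,v)=\log(\xi-v)+\mbox{a holomorphic function},
\end{equation}
whose derivatives $H=\partial h/\partial\xi$ and
$B=\partial h/\partial v$ satisfy
\begin{equation}\label{funceq}
\big(H(\xi,w)-H(v,w)\big)\,B(\xi,v)+B(\xi,w)\,B(w,v)=\nu(\xi,v)
\end{equation}
for some function $\nu$, and the solutions of (\ref{funceq}) form an
explicit list. In \cite{odsok} the list is found by expanding
(\ref{funceq}) near the diagonal. This leads to an overdetermined
system of ODEs and then to several cases, the generic one being a
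nonlinear equation of fourth order. Related functional equations are
treated by similar expansions in \cite{ops,nonhom}. We know of no other
proof of the classification.

In this paper we replace these calculations by linear algebra. Let $V$
be the span of the Taylor coefficients of $B(\xi,v)$ with respect to
$v$. Equation (\ref{funceq}) implies that $V$ is stable under
multiplication by derivatives of its own elements. Hence the ring of
multipliers of $V$ contains functions with a pole of any order $n\ge2$.
Either it also contains a function with a simple pole, which gives the
generic solution, or it is the ring of a singular cubic curve, which
gives the remaining ones.

The two tools come from other subjects. Encoding a kernel with a pole on
the diagonal by a subspace complementary to the Taylor series is standard
in the theory of the classical Yang--Baxter equation and of factorizing
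subalgebras \cite{cher,golsok}. Passing from a subspace to its ring of
multipliers is the basis of the Krichever correspondence (see
\cite{mulase}). It was applied to Lie algebras in \cite{ostap}, and in
\cite{abedin} it gives a proof of the Belavin--Drinfeld trichotomy,
which is the closest argument to ours that we know. No result of
these papers, or of \cite{odsok}, is used in the proofs below.

Section 1 contains the solutions and their verification. In Sections 2
and 3 we derive (\ref{funceq}). Here we follow the plan of
\cite{odsok}, except that the type of the singularity is found by
eliminating one term from two copies of the same relation. In Section 4
we prove that the list is complete.

\section{Examples.}

The following solutions of (\ref{funceq}) are those of \cite{odsok}; see
Remark 1 for the normalization.

{\bf Example 2.} Let $\kappa$ and $k$ be constants. Put
$$
h=\kappa\,(\xi-v)+\log\frac{\sinh k(\xi-v)}{k},\qquad \tau(z)=k\coth kz .
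$$
For $k=0$ we take the limits, so that $h=\kappa(\xi-v)+\log(\xi-v)$ and
$\tau=1/z$. Then
$$
H=\tau(\xi-v)+\kappa,\qquad B=\tau(v-\xi)-\kappa,\qquad \nu=\kappa^2-k^2 .
$$
Indeed, with $p=\tau(w-\xi)$ and $q=\tau(v-w)$ the left hand side of
(\ref{funceq}) is
$$
-(p+q)\big(\tau(v-\xi)-\kappa\big)+(p-\kappa)(q-\kappa),
$$
and $(p+q)\,\tau(v-\xi)=pq+k^2$ by the addition formula.

{\bf Example 3.} For constants $\kappa$ and $a$, put
$$
h=\log(\xi-v)-\big(1+\kappa\,(\xi-a)\big)\log(v-a).
$$
Then
$$
B=\frac{\xi-a}{v-a}\Big(\frac1{v-\xi}-\kappa\Big),\qquad
\nu=\kappa^2\,\frac{\xi-a}{v-a}.
$$
Indeed, $H(\xi,w)-H(v,w)$ is the same as in Example 2 with $k=0$, so
both terms of (\ref{funceq}) just acquire the factor $(\xi-a)/(v-a)$.

{\bf Example 4.} Let $P$ and $Z$ be polynomials of degrees at most 3 and
1, and let $Q=\frac13P'-Z$. Suppose that functions $\phi$ and $F$ satisfy
\begin{equation}\label{Fphi}
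F\phi'=P(\phi)\ne0,\qquad F'=Q(\phi).
\end{equation}
Equivalently, $F=P(\phi)/\phi'$ and
$$
\phi''=\Big(\frac{2P'(\phi)}{3P(\phi)}+\frac{Z(\phi)}{P(\phi)}\Big)\phi'^{\,2}.
$$
Put
\begin{equation}\label{Bgen}
B(\xi,v)=\frac{F(\xi)}{F(v)}\cdot\frac{\phi'(v)}{\phi(v)-\phi(\xi)},\qquad
G(\xi,v)=\frac{\phi'(v)}{\phi(\xi)-\phi(v)},
\end{equation}
and, for a constant $c$,
$$
h=\int_c^v B(\xi,s)\,ds+\int G(\xi,c)\,d\xi .
$$
Then $\nu=0$. To check this, write $X=\phi(\xi)$ and $Y=\phi(v)$. By
(\ref{Fphi}) we have $F\phi''=(P'(\phi)-Q(\phi))\,\phi'$, and so
$$
B_\xi-G_v=\frac{\phi'(v)}{F(v)}\left(
\frac{P(X)-P(Y)-P'(Y)(X-Y)}{(X-Y)^2}-\frac{Q(X)-Q(Y)}{X-Y}\right).
$$
Both fractions in the brackets have the form $p_3X+(\mbox{a function of }Y)$,
where $p_3$ is the cubic coefficient of $P$. Hence $B_\xi-G_v$ depends
on $v$ only, and therefore so does $H-G$. It remains to observe that
$$
\big(G(\xi,w)-G(v,w)\big)B(\xi,v)=
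\frac{F(\xi)\,\phi'(v)\,\phi'(w)}{F(v)\,(\phi(\xi)-\phi(w))(\phi(v)-\phi(w))}
=-B(\xi,w)B(w,v).
$$

Adding a function $\theta(\xi)$ to a solution gives another one:
\begin{equation}\label{subst}
\tilde h=h+\theta(\xi),\qquad
\tilde\nu=\nu+\big(\theta'(\xi)-\theta'(v)\big)B(\xi,v).
\end{equation}
The class of a solution modulo (\ref{subst}) is determined by $B$.

{\bf Remark 1.} Equation (\ref{funceq}) also admits a common affine
change of $\xi,v,w$. This brings Example 2 to $k=0$ or $k=\frac12$, and
Example 3 with $\kappa\ne0$ to $\kappa=1$, $a=0$. (For $\kappa=0$ it
falls under Example 4, with $\phi=\xi$ and $F=\xi-a$.) Together with
Example 4 these are the four entries of \cite[Proposition 3]{odsok}; in
the second entry our $\kappa$ is replaced by $\kappa+\frac12$. Two
small corrections to the preprint version of that list are needed. In the
first entry $\nu$ equals $\kappa^2$, not $\kappa(\kappa+1)$. The last two
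entries are printed with $-h$ in place of $h$, which preserves
(\ref{funceq}) but not (\ref{asym}).

\section{Pseudopotentials.}

The condition $\Psi_{tx}=\Psi_{xt}$ for (\ref{pseudo}) reads
\begin{equation}\label{compat}
\sum_i\Big(g_{u_i}u_{it}-f_{u_i}u_{ix}-(f_\xi g_{u_i}-g_\xi f_{u_i})\,u_{iy}\Big)=0 .
\end{equation}
It holds by virtue of (\ref{gener}) iff, for all $i$,
$$
f_{u_i}=\lambda_i g_{u_i},\qquad
f_\xi g_{u_i}-g_\xi f_{u_i}=\sum_j b_{ji}\,g_{u_j}.
$$
The first relation gives $(\lambda_i-\lambda_j)g_{u_iu_j}=0$, whence
\begin{equation}\label{sum}
g=\sum_i h_i(\xi,u_i),\qquad f=\sum_i\lambda_i h_i(\xi,u_i).
\end{equation}
(An extra summand $\theta(\xi)$ in $f$ is absorbed by adding
$\pm\theta/(\lambda_1-\lambda_2)$ to $h_1$ and $h_2$.) Denote by $H_i$
and $B_i$ the derivatives of $h_i$ in its first and second arguments. The
second relation becomes
\begin{equation}\label{main}
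B_i(\xi,u_i)\sum_{j\ne i}(\lambda_j-\lambda_i)H_j(\xi,u_j)=\sum_j b_{ji}\,B_j(\xi,u_j).
\end{equation}
Conversely, suppose that (\ref{main}) holds and the $B_i(\xi,u_i)$ are
linearly independent as functions of $\xi$. Then the left hand side of
(\ref{compat}) is the combination of the equations (\ref{gener}) with
the coefficients $B_i$, so (\ref{sum}) is a pseudopotential.

\section{Basic functional equation.}

Let each $h_i$ have a movable singularity. As in \cite{odsok}, we use a
change $u_i\to\psi_i(u_i)$ to place it on the diagonal. Thus our
assumption is that, for some disc $D$, each $h_i(\xi,u)$ is analytic,
possibly multivalued, on $D\times D$ minus the diagonal, and is unbounded
as $\xi\to u$ for generic $u$. Nothing is assumed about the type of the
singularity.

{\bf Proposition 1.} {\it If such functions $h_i$ define a pseudopotential
for {\rm(\ref{gener})}, then
\begin{equation}\label{hi}
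h_i(\xi,u)=c_i\,h(\xi,u)+f_i(\xi),
\end{equation}
where the $c_i$ are nonzero constants and $h$ is a solution of
{\rm(\ref{funceq})} of the form {\rm(\ref{asym})}. The coefficients of the
system are}
\begin{equation}\label{coef}
\begin{array}{l}
b_{ji}=(\lambda_i-\lambda_j)\,c_i\,B(u_j,u_i),\qquad j\ne i,\\[2mm]
\displaystyle b_{ii}=\sum_{j\ne i}(\lambda_j-\lambda_i)\big(c_jH(u_i,u_j)+f_j'(u_i)\big).
\end{array}
\end{equation}

{\bf Proof.} Let $u_1,\dots,u_N$ range over small disjoint discs
$D_1,\dots,D_N$ in $D$. Fix $j$ and some $i\ne j$, and continue
(\ref{main}) analytically in $\xi$ into $D_j$. Only the terms with $h_j$
can be singular there, so
\begin{equation}\label{reg}
(\lambda_j-\lambda_i)B_i(\xi,u_i)H_j(\xi,u_j)-b_{ji}B_j(\xi,u_j)
\quad\mbox{is holomorphic in }\xi\in D_j .
\end{equation}
The functions $h_i(\cdot,u)$, $u\in D_i$, are singular at different
points. Hence they span an infinite-dimensional space, and so do their
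derivatives $B_i(\cdot,u)$. Choose two values of $u_i$ for which the
functions $B_i(\cdot,u_i)$ are linearly independent, and shrink $D_j$ so
that their Wronskian has no zeros in it. Write (\ref{reg}) for these two
values and eliminate $B_j$. We find that $\chi(\xi)H_j(\xi,u_j)$ is
holomorphic, where $\chi$ is a nontrivial combination of the two
functions. By the choice of $D_j$, the zeros of $\chi$ are simple. Thus
$H_j$ has at most a simple pole at $\xi=u_j$, and on $D_j\times D_j$
\begin{equation}\label{log}
h_j=c_j(u)\log(\xi-u)+\mbox{a holomorphic function}.
\end{equation}
Here $c_j\not\equiv0$, since $h_j$ is unbounded. So for generic ${\bf u}$
the first term in (\ref{reg}) does have a pole. Hence $b_{ji}\ne0$ and
$B_j$ is meromorphic. But $B_j$ contains the term $c_j'(u)\log(\xi-u)$,
and therefore $c_j$ is constant.

Formula (\ref{log}) extends to $D\times D$. Indeed, the fundamental group
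of the complement of the diagonal is generated by a small loop around the
diagonal, so $h_j-c_j\log(\xi-u)$ is single-valued. Its Laurent
coefficients at negative powers of $\xi-u$ are holomorphic in $u\in D$
and vanish on $D_j$, hence everywhere.

Now the residues of (\ref{main}) at $\xi=u_j$ and at $\xi=u_i$ give
\begin{equation}\label{res}
b_{ji}=(\lambda_i-\lambda_j)B_i(u_j,u_i),\qquad
b_{ii}=\sum_{j\ne i}(\lambda_j-\lambda_i)H_j(u_i,u_j).
\end{equation}
With these coefficients (\ref{main}) turns into an identity between
meromorphic functions on $D^{N+1}$,
\begin{equation}\label{main2}
\sum_{j\ne i}(\lambda_j-\lambda_i)\,\Phi_{ij}(\xi,u_i,u_j)=0,
\end{equation}
where
$$
\Phi_{ij}(\xi,v,w)=\big(H_j(\xi,w)-H_j(v,w)\big)B_i(\xi,v)+B_j(\xi,w)B_i(w,v).
$$
The variable $u_j$ enters just one summand of (\ref{main2}), so
$\Phi_{ij}$ does not depend on $w$. In particular, its residue at $w=v$
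vanishes, that is, $c_jB_i=c_iB_j$. This proves (\ref{hi}) with
$h=h_1/c_1$, and (\ref{res}) becomes (\ref{coef}). Finally, if $E$
denotes the left hand side of (\ref{funceq}), then
\begin{equation}\label{Phi}
\Phi_{ij}=c_i\Big(c_jE+\big(f_j'(\xi)-f_j'(v)\big)B(\xi,v)\Big).
\end{equation}
Hence $E$ does not depend on $w$. $\blacksquare$

{\bf Proposition 2.} {\it Let $h$ be a solution of {\rm(\ref{funceq})} of
the form {\rm(\ref{asym})}, let $c_i\ne0$, and put
$q_m=\sum_j\lambda_j^mf_j'$. Formulas {\rm(\ref{sum})}, {\rm(\ref{hi})}
define a pseudopotential for the system with coefficients
{\rm(\ref{coef})} iff
\begin{equation}\label{cond}
\Big(\sum_j\lambda_j^mc_j\Big)\,\nu(\xi,v)+\big(q_m(\xi)-q_m(v)\big)B(\xi,v)=0,
\qquad m=0,1.
\end{equation}
In particular, for $f_i=0$ there is no restriction on the $c_i$ if
$\nu\equiv0$, and otherwise the restriction is}
\begin{equation}\label{const}
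\sum_jc_j=\sum_j\lambda_jc_j=0 .
\end{equation}

{\bf Proof.} The functions $B_i(\cdot,u_i)$ have poles at different
points and so are linearly independent. By Section 2, we have a
pseudopotential iff (\ref{main2}) holds. Denote the left hand sides of
(\ref{cond}) by $L_0$ and $L_1$. By (\ref{Phi}), relation (\ref{main2})
says that $L_1-\lambda_iL_0=0$ for all $i$. Since
$\lambda_1\ne\lambda_2$, this means $L_0=L_1=0$. $\blacksquare$

\section{Classification of solutions.}

{\bf Proposition 3.} {\it Let $h$ have the form {\rm(\ref{asym})} near a
point of the diagonal and satisfy {\rm(\ref{funceq})}. Then, up to a
substitution {\rm(\ref{subst})}, the pair $h,\nu$ is one of those in
Examples {\rm2--4}.}

{\bf Proof.} The list is invariant under translations, so we may work
near $\xi=v=0$. Let ${\cal M}$ be the field of germs of meromorphic
functions of $\xi$ at $0$. We say that an element
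$\alpha\xi^{-n}+\cdots$ of ${\cal M}$ with $\alpha\ne0$ has {\it degree}
$n$. Successive cancellation of leading terms proves the following
principle.

\smallskip
$(*)$ {\it Let $W_1\subset W_2$ be subspaces of ${\cal M}$. If they have the
same set of degrees, and this set is bounded below, then $W_1=W_2$.}
\smallskip

Since $B-1/(v-\xi)$ is holomorphic, for $|v|<|\xi|$ we have
$$
B(\xi,v)=\sum_{n\ge0}e_n(\xi)\,v^n,\qquad
e_n=-\xi^{-n-1}+\mbox{a holomorphic function}.
$$
Let $V\subset{\cal M}$ be the linear span of the $e_n$. Its nonzero
elements have degrees $1,2,3,\dots$, so an element of $V$ is determined by
its principal part. Consequently:

\smallskip
$(**)$ {\it If $\tilde B-1/(v-\xi)$ is holomorphic and all Taylor
coefficients of $\tilde B$ with respect to $v$ lie in $V$, then
$\tilde B=B$.}
\smallskip

Consider the ring of multipliers
$$
R=\{\,r\in{\cal M}:\ rV\subset V\,\}.
$$
The functional equation is used only in the next lemma.

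{\bf Lemma.} {\it We have $V'\subset R$ and $e_0R'\subset R$. The degrees
of nonzero elements of $R$ are $0,2,3,4,\dots$ and, possibly, $1$.}

Indeed, the derivative of (\ref{funceq}) with respect to $w$ is
$$
\partial_\xi B(\xi,w)\cdot B(\xi,v)=
\partial_vB(v,w)\cdot B(\xi,v)-\partial_wB(w,v)\cdot B(\xi,w)
-B(w,v)\cdot\partial_wB(\xi,w).
$$
Multiply it by $(v-w)^2$. The three factors on the right that do not
involve $\xi$ become holomorphic at $v=w=0$. So each Taylor coefficient
of the right hand side in $v,w$ is a finite linear combination of the
$e_n$. Applying to the coefficients any linear functional $\ell$ on
${\cal M}$ that vanishes on $V$, we get
$$
(v-w)^2\sum_{m,n\ge0}\ell(e_m'e_n)\,w^mv^n=0
$$
in $\C[[v,w]]$. Thus $\ell(e_m'e_n)=0$ for all such $\ell$. This means
$e_m'e_n\in V$, and so $V'\subset R$. For $r\in R$ it follows that
$e_0r'=(re_0)'-re_0'\in R$. The subspace $\C+V'$ of $R$ supplies the
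degrees $0,2,3,\dots$. Negative degrees do not occur, because $re_0$ must
have a pole if $r\ne0$. The lemma is proved.

\medskip
{\bf Case 1: $R$ contains an element of degree 1.} Write it as $1/\phi$,
so that $\phi(0)=0$ and $\phi'(0)\ne0$. By $(*)$,
$$
R=\C[1/\phi],\qquad V=e_0\,\C[1/\phi].
$$
Put $F=\phi\,e_0$; this function is holomorphic and $F(0)\ne0$. By the
lemma, $e_0\,(1/\phi)'=-F\phi'/\phi^3$ lies in $R$, so it is a cubic
polynomial in $1/\phi$. Hence $F\phi'=P(\phi)$, where $P$ is a polynomial
of degree at most 3. In the same way
$$
e_0'=\frac{F'}{\phi}-\frac{P(\phi)}{\phi^2}
$$
is a quadratic polynomial in $1/\phi$. Since $F'$ is holomorphic, it is
therefore a polynomial in $\phi$ of degree at most 2, whose coefficient at
$\phi^2$ is the cubic coefficient of $P$. We have obtained (\ref{Fphi}).
Expanding the first function in (\ref{Bgen}) in powers of
$\phi(v)/\phi(\xi)$, we see that its Taylor coefficients lie in
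$F\phi^{-1}\C[1/\phi]=V$. By $(**)$ it equals $B$. This is Example 4.

\medskip
{\bf Case 2: $R$ contains no element of degree 1.} Then $R=\C+V'$ by
$(*)$. In particular, all elements of $R$ have zero residue. We first find
$R$ and then $V$.

Choose $T=\xi^{-2}+\cdots$ and $U=\xi^{-3}+\cdots$ in $R$. By $(*)$,
$R=\C[T]+U\,\C[T]$. Express $U^2$ in this form and complete the square.
This changes $U$ by a linear function of $T$ and gives $U^2=\Pi(T)$ with a
monic cubic polynomial $\Pi$. If $\Pi$ had no multiple root, we would have
$\alpha\Pi+\beta\Pi'=1$ for some polynomials $\alpha,\beta$. As
$\Pi'(T)\,T'=2UU'$, this would give
$$
\frac{e_0T'}{U}=\alpha(T)\,U\,e_0T'+2\beta(T)\,e_0U' .
$$
The left hand side has degree $1+3-3=1$, while the right hand side lies in
$R$ by the lemma, a contradiction. So, after adding a constant to $T$, we
have $U^2=T^2(T+k^2)$ for some $k$. Put $\tau=U/T=\xi^{-1}+\cdots$. Then
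$T=\tau^2-k^2$ and $U=\tau T$, whence
$$
R=\C+I,\qquad I=(\tau^2-k^2)\,\C[\tau].
$$

To identify $\tau$, consider the function
$\varepsilon=1+\tau'/(\tau^2-k^2)$, which is holomorphic and vanishes at
$0$. The residue of $r\varepsilon$ is zero for every $r\in R$. This is
clear for $r=1$, and for $r\in I$ the difference $r\varepsilon-r$ is the
derivative of a polynomial in $\tau$. If $\varepsilon$ had a zero of finite
order $n\ge1$, an element $r$ of degree $n+1$ would give a nonzero residue.
Hence $\varepsilon=0$, that is, $\tau'=k^2-\tau^2$. Since $\tau$ has a pole
at $0$, we get $\tau=k\coth k\xi$, or $\tau=1/\xi$ if $k=0$.

Integrating the inclusion $V'\subset R=\C+\tau'\,\C[\tau]$, we obtain
$V\subset\C[\tau]+\C\xi$. For $k=0$ this says that $V\subset\xi\,\C[\tau]$.
For $k\ne0$ we even have $V\subset\C[\tau]$: if an element of $V$ involved
$\xi$, then the inclusion $TV\subset V$ would express $\xi$ rationally
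through the periodic function $\tau$. As $\C[\tau]$ is a principal ideal
domain, in both cases the $\C[\tau]$-module generated by $V$ is
$F\,\C[\tau]$ for some $F$. Here $F\in\C[\tau]$ if $k\ne0$, and
$F\in\xi\,\C[\tau]$ if $k=0$. Since $I$ is an ideal of $\C[\tau]$ contained
in $R$,
$$
FI=IV\subset V\subset F\,\C[\tau].
$$
Both inclusions are strict, because $\tau\notin R$. If $F$ has degree $m$,
then the degrees in these three spaces are all the integers starting from
$m+2$, from $1$ and from $m$, respectively. So $(*)$ gives $m<1<m+2$, that
is, $m=0$. Up to a constant factor,
$$
F=1,\qquad\mbox{or}\qquad k=0\ \mbox{ and }\ F=\xi-a,\quad a\ne0 .
$$

The element $e_0\in F\,\C[\tau]$ has degree 1, so it is proportional to
$F\,(\tau+\kappa)$ for some constant $\kappa$. Consider
$$
\tilde B=\frac{F(\xi)}{F(v)}\,\big(\tau(v-\xi)-\kappa\big)
=-\frac{F(\xi)}{F(v)}\,\big(\tau(\xi-v)+\kappa\big).
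$$
Its Taylor coefficients in $v$ are linear combinations of
$F\,(\tau+\kappa)$ and of $F\tau',F\tau'',\dots$. All derivatives of $\tau$
lie in $I$, so these coefficients lie in $V$, and $B=\tilde B$ by $(**)$.
This is Example 2 if $F=1$, and Example 3 if $F=\xi-a$. $\blacksquare$

{\bf Remark 2.} Propositions 1--3 give all the systems in question. Take $h$
in (\ref{hi}) from Examples 2--4, absorbing the substitution (\ref{subst})
into the $f_i$. If $\nu\equiv0$, then (\ref{cond}) says that $q_0$ and $q_1$
are constants. If $\nu\not\equiv0$, then
$$
\frac{\nu}{B}=\frac{\kappa^2-k^2}{\tau(v-\xi)-\kappa},\qquad \kappa^2\ne k^2,
$$
where $k=0$ for Example 3. This is a nonlinear function of $v-\xi$, so it
is not of the form $q(\xi)-q(v)$. Hence (\ref{cond}) says that
(\ref{const}) holds and that $q_0,q_1$ are again constants. The functions
$f_j$ enter the system only through the summand $q_1-\lambda_iq_0$ in
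$b_{ii}$, and the change $y\to y+q_0x+q_1t$ removes it. Thus, up to this
change and $u_i\to\psi_i(u_i)$, the systems (\ref{gener}) having a
pseudopotential with movable singularities are exactly the systems
(\ref{diverg}) with $h$ from Examples 2--4 and nonzero constants $c_i$,
subject to (\ref{const}) when $\nu\not\equiv0$.

\end{document}
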